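# On the Vanishing of the String Tension of a Heavy Quark-Antiquark Pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static quark-antiquark pair is studied in the strongly coupled SU(2) lattice gauge theory of Polyakov and Susskind, in three space dimensions and with all representations of the electric flux retained. It is proved that there is a single deconfinement temperature, $\sigma a/\ln5\le T_c<\sigma a/\ln4$, and that the transition is continuous. The string tension obeys $0<\sigma(T)\le C\sqrt{T_c-T}$, the Polyakov loop and the energy density do not jump, and the entropy of the pair diverges at $T_c$.

## 1. INTRODUCTION

Lattice simulations show that the string between static charges loses its tension on heating, and that the entropy of the pair becomes large near deconfinement. Antonov, Domdey and Pirner [1] described the quenched case by a gluon chain, that is, a random walk of string bits of length $a$ with an assumed entropy $\ln N_c$ per bit. They obtained $T_c=\sigma a/\ln N_c$ and $\sigma(T)\sim\sqrt{T_c-T}$, a law also known for the Nambu-Goto string [2]. Such calculations omit the interaction of the string with itself and with thermal closed strings. This interaction decides whether the tension goes to zero continuously at all: simulations find a continuous transition for SU(2) and a first-order one for SU(3) [3].

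The simplest gauge theory containing this interaction is that of Polyakov and Susskind [4]. The existence of a deconfined phase in lattice gauge theory was proved in [5], and a continuous SU(2) transition is expected to be of the Ising type [6]. To our knowledge, its continuity has not been proved, even at strong coupling. In three dimensions, continuity is known for the Ising and $\varphi^4$ models [7], through random currents. Sharpness is known for wider classes of real spins [8]. These results concern bilinear couplings and do not cover the gauge theory.

Here we prove continuity for the SU(2) Polyakov-Susskind theory. Section 2 states the result and collects the properties of one link. Section 3 replaces the gluon chain by an exact random walk, extending the representation of Brydges, Fröhlich and Spencer [9]. Section 4 locates $T_c$ and bounds the string tension. Section 5 excludes a jump at $T_c$, by showing that a latent heat would suppress all long walks.

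## 2. STATIC $Q\bar Q$-PAIR WITH ELECTRIC FLUX

We keep only the electric part of the lattice Hamiltonian on $\mathbb Z^3$. A link of spin $n/2$ has energy $\sigma a\,n(n+2)/3$, where $a$ is the lattice spacing and $\sigma$ is the zero-temperature tension. Imposing Gauss' law and tracing over the links gives the weight [4]

$$W=\prod_u\sqrt{4-X_u^2}\prod_{\langle uv\rangle}K(X_u,X_v),\qquad K(X,X')=\sum_{n\ge0}q_n\chi_n(X)\chi_n(X').\tag{1}$$

Here $X_u\in[-2,2]$ is the traced Polyakov loop, $\chi_n$ are the characters, and

$$q=e^{-\sigma a/T},\qquad r=q^{2/3},\qquad q_n=r^{n(n+2)/2}.$$

We write $\langle\cdot\rangle^+_\Lambda$ and $\langle\cdot\rangle^0_\Lambda$ for averages with $X=2$ and $X=0$ outside a finite set $\Lambda$. The subscript is dropped in infinite volume. The Polyakov loop, the free energy of the pair at distance $R=na$, and the tension are defined by

$$\ell=\langle X_0\rangle^+,\qquad e^{-F/T}=\langle X_0X_{ne_1}\rangle^+,\qquad\sigma(T)=\lim_{R\to\infty}F/R.$$

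We also put $G_\Lambda(u,z)=\langle X_uX_z\rangle^0_\Lambda$, $G(z)=\langle X_0X_z\rangle^0$ and $\mathcal Z=\sum_zG(z)$. Thus $\mathcal Z$ is the partition function of the pair, summed over the position of the antiquark. Constants $c,C>0$ never depend on the volume.

**Theorem.** *There is a temperature $T_c$, with $\sigma a/\ln5\le T_c<\sigma a/\ln4$, such that:*

*(a) For $T<T_c$ the Gibbs state is unique and $\sigma(T)>0$. For $T>T_c$ one has $\ell>0$ and $\sigma(T)=0$.*

*(b) Just below $T_c$, $\sigma(T)\le C\sqrt{T_c-T}$ and $\mathcal Z\ge c/(T_c-T)$. Just above $T_c$, $\ell\ge c(T-T_c)$.*

*(c) At $T_c$ the Gibbs state is unique. The Polyakov loop and the energy density are continuous there.*

*(d) At $T_c$, $cn^{-2}\le G(ne_1)\le Cn^{-1}\ln n$ for $n\ge2$.*

### Correlation inequalities

Call $s_u=X_u^2$ the moduli, and put $\bar s=4-s$ and $\tau_u=\operatorname{sgn}X_u$. A prime refers to the second end of a link, and a dot is an $s$-derivative. Split $K$ into even and odd parts:

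$$K=E+K_o,\qquad K_o=qXX'O,\qquad \ln K=\tfrac12\ln P+B.\tag{2}$$

Here $P=E^2-K_o^2$ and $B=\operatorname{artanh}(K_o/E)$. The functions $E,O,P$ depend only on $s,s'$.

Up to one-site factors, $K$ is the transition density of Brownian motion in $\arccos(X/2)$, killed at $0$ and $\pi$. The kernel $E$ is the same with reflection at $\pi/2$. Transition densities of one-dimensional diffusions are totally positive [10]. Hence $\partial_X\partial_{X'}\ln K\ge0$, and likewise for $E$ at $X,X'\ge0$. The $X_u$ therefore obey the FKG inequality [11]. In particular, the plus state exists, and $\ell=0$ is equivalent to uniqueness of the Gibbs state.

Consider a finite graph with boundary spins fixed in $[0,2]$, possibly with extra one-site factors depending on the moduli. At fixed moduli, the signs form an Ising ferromagnet whose couplings increase with the moduli. Denote its average by $\langle\cdot\rangle_s$.

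On a link $uv$ put $x=|X_u|$, $y=|X_v|$, $B=B(x,y)$ and $\vartheta=\langle\tau_u\tau_v\rangle_s$. By Griffiths' inequalities [11], $\vartheta$ increases with all moduli, $\tanh B\le\vartheta\le1$, and $\partial_x\vartheta\ge(1-\vartheta^2)\partial_xB$. For any first-order differential operator $\mathcal D$ in $x,y,q$ with $\mathcal DB\ge0$, it follows that

$$\partial_x\left[\tfrac12\mathcal D\ln P+\vartheta\,\mathcal DB\right]\ge\min\{\partial_x\mathcal D\ln K,\ \partial_x\mathcal D\ln E\}.\tag{3}$$

Indeed, the lower bound obtained from $\partial_x\vartheta$ is concave in $\vartheta$, and equals these two expressions at the ends of the range. Taking $\mathcal D=\partial_y$ shows that the moduli also satisfy the FKG lattice condition (cf. [12]).

Call an observable *positive* if it is a sum of products of spins, each multiplied by a nonnegative nondecreasing function of the moduli. Its average $\langle\cdot\rangle_s$ is then nonnegative and nondecreasing. Let $A,A_1$ be positive, and let $D\ge0$ be a nonincreasing function of the moduli. For any set $\Lambda$ of free sites,

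$$\begin{gathered}\langle AA_1\rangle\ge\langle A\rangle\langle A_1\rangle,\qquad\langle DA\rangle\le\langle D\rangle\langle A\rangle,\\ \langle D\rangle\le\langle D\rangle^0_\Lambda,\qquad\langle A\rangle\ge\langle A\rangle^0_\Lambda.\end{gathered}\tag{4}$$

The second line follows by setting the moduli outside $\Lambda$ to zero. Thus $G_\Lambda$ increases to $G$, and the zero state is invariant under the lattice symmetries.

### Estimates for one link

Let $q\le1/4$, so that $r<0.39686$ and $r^3\le1/16$. Write

$$\partial_XB=X'b,\qquad b=qM/P,\qquad M=EO+2s(EO_s-OE_s).$$

We claim that, on $[0,4]^2$,

$$0<-P_s\le\frac P{8-s},\qquad P_{ss}\le-\frac{P_s}{20},\qquad P_{ss'}\le0,\tag{5}$$

$$b>0,\qquad\partial_s\ln b\le\frac{0.299}{\bar s},\qquad\partial_{s'}\ln b\le\frac{3.36}{(8-s')^2}\le\frac{0.21}{\bar s'}.\tag{6}$$

Put $U=s-1$, $V=s-2$ and $\delta=r^3(1-2r)$. Equation (1) gives

$$P=1+2r^4UU'-r^3ss'+r^5\delta U^2U'^2+2r^9(U^2+U'^2-1)+\rho,$$

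$$M=1-r^4(s+1)U'+r^6(3s-2)V'+r^{10}(s^2-s+2)U'V'+\tilde\rho,$$

with remainders

$$\rho=2r^{12}\chi_4\chi_4'-r^{15}\chi_3^2\chi_3'^2+2r^{16}\chi_2\chi_4\chi_2'\chi_4'-\dots,\qquad\tilde\rho=r^{12}(1+3s-3s^2)\chi_4'+\dots$$

Even characters, and odd ones divided by $X$, are sums of Chebyshev polynomials $\chi_k(s-2)$. They and all their derivatives are therefore largest in modulus at $s=4$. Evaluating there gives $|\rho|,|\rho_s|,|\rho_{ss'}|\le100r^{12}$ and $|\rho_{ss}|\le50r^{12}$. Likewise $\tilde\rho$ and its first derivatives are at most $200r^{12}$: the displayed term gives $175r^{12}$, and the rest less than $13r^{12}$.

To prove (5), start from

$$-P_s=2r^4+\delta s'-2r^5\delta UU'^2-4r^9U-\rho_s.$$

This is at most $4r^3-6r^4+18r^5\delta+4r^9+100r^{12}<0.107$. Since $P(0,s')=E(0,s')^2\ge0.856$, we get $P\ge0.107(8-s)$.

Next, $P_{ss}\le\Pi\equiv2r^5\delta U'^2+4r^9+50r^{12}$. Using $s'\ge46r^5(U'^2-1)$, we find

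$$-P_s-20\Pi\ge r^4\left[2-46r^4(1-2r)-92r^5-1100r^8\right]>0.17r^4.$$

Finally, $P_{ss'}\le-\delta(1-36r^5)+100r^{12}<0$. This proves (5).

To prove (6), note that $M$ is at least the sum of its first three terms minus $0.14r^4$. This bound is bilinear, and checking the four corners gives

$$M\ge0.9(1-s/8),\qquad M\ge1-s'/8.$$

Put $N=M-P$, $c_1=r^4-2r^6$ and $c_2=r^3-3r^4+3r^6$. Then

$$N=3c_1s+c_1s'+c_2ss'-r^4+4r^6+N_1+\tilde\rho-\rho,$$

$$N_1=r^{10}(s^2-s+2)U'V'-r^5\delta U^2U'^2-2r^9(U^2+U'^2-1).$$

The remainder $\tilde\rho-\rho$ and its first derivatives are below $0.0046$. The derivatives of $N_1$ are linear in the differentiated variable, and their endpoint values give $\partial_sN_1\le0.0033$ and $\partial_{s'}N_1\le0.0039$. Maximizing over $r$ at the endpoints gives $3c_1+c_2s'\le0.051$ and $8(c_1+c_2s)+3c_1s\le0.341$. Therefore

$$N_s\le0.059,\qquad N(0,s')\le0.065,$$

$$N_{s'}\le c_1+c_2s+0.0085,\qquad N(s,0)\le3c_1s+0.0074.$$

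Now $\partial\ln b=(N\text{-derivative}-N\,\partial P/P)/M$ in either variable. Combining this with (5),

$$\partial_s\ln b\le\frac{8\cdot0.059+0.065}{(8-s)M},\qquad\partial_{s'}\ln b\le\frac{0.42}{(8-s')M}.$$

The bounds on $M$ and the inequality $16\bar s\le(8-s)^2$ yield (6).

One more estimate is needed, because raising $T$ does not simply raise a ferromagnetic coupling. We combine it with a change of variables. Put

$$\nu(X)=\frac{X\bar s(10+s)}{60},\qquad\mathcal L=r\partial_r-\nu(X)\partial_X-\nu(X')\partial_{X'},\qquad h(s)=-\frac{\partial_X(\nu\sqrt{\bar s})}{6\sqrt{\bar s}}.$$

Then $\dot h=(7+3s)/90$, and we claim that

$$\partial_s\mathcal L\ln E\ge-\dot h,\qquad\partial_s\mathcal L\ln K_o\ge0,\qquad\mathcal L\ln(K_o/E)\ge0.04.\tag{7}$$

On even functions $\nu\partial_X=w\partial_s$, where $w=s\bar s(10+s)/30$. One has $0\le w\le\min(1.62,4s/3)$ and $4/3-0.8s\le\dot w\le4/3$.

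Replace $E$ by $E_0=1+r^4UU'\ge0.925$ and $O$ by $O_0=1+r^6VV'\ge0.984$. The leading omitted term is $r^{12}\chi_4\chi_4'$, which is at most $404r^{12}$ after applying $\mathcal L$ or $\partial_s\mathcal L$. With the denominators and higher terms, each quantity in (7) changes by less than $600r^{12}<0.01$. Now

$$\partial_s\mathcal L\ln E_0\ge r^4E_0^{-2}\left[U'(4-\dot wE_0)-w'\right].$$

For $s'\ge1$ this exceeds $-0.048$. For $s'\le1$ the bracket is at least $-(4-\dot wE_0)$, and $1/E_0\le1+0.021s$. In both cases the expression exceeds $-0.067-0.026s$, which proves the first claim. Further,

$$\mathcal L\ln K_o=\frac16+\frac{s+s'}{10}+\frac{s^2+s'^2}{60}+\mathcal L\ln O.$$

Direct differentiation gives $\partial_s\mathcal L\ln O_0\ge-0.07$, which proves the second claim. From $VV'\ge-(s+s')$ we get $\mathcal L\ln O_0\ge-0.031(s+s')$. From $ss'\le(s^2+s'^2)/6+4(s+s')/3$ we get

$$\mathcal L\ln E_0\le r^4[4UU'+1.45(s+s')]\le0.1+0.07(s+s')+\frac{s^2+s'^2}{60}.$$

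These two bounds prove the third claim.

## 3. STATIC $Q\bar Q$-PAIR AND THE RANDOM WALK

Let $q\le1/4$. For later use, include one-site factors $e^{-\varepsilon_us_u}$ with $0\le\varepsilon_u\le10^{-4}$. The weight is then $f\exp\sum B$, where

$$f=\prod_u\bar s_u^{1/2}e^{-\varepsilon_us_u}\prod_{\langle uv\rangle}P^{1/2}.$$

Put $g(s)=\exp[3.36/(8-s)]$. For a function $D$ of the moduli, define

$$I_uD=\frac1{2f}\int_{s_u}^4gDf\,ds_u.$$

The essential estimate is

$$\partial_{s_u}\ln(I_u1)\le-0.3/\bar s_u.\tag{8}$$

To derive it, regard $f$ as a function of $s=s_u$ alone. Put $Y_v=-\bar sP_s/P$ for each of the six links at $u$, and

$$H=\frac{0.3}{\bar s}-\frac{\dot f}f=\varepsilon_u+\frac{0.8+\frac12\sum_vY_v}{\bar s}.$$

By (5), $\bar s^2P_{ss}/P\le Y_v/5$, so

$$\bar s^2\dot H-0.51\,\bar sH\ge0.392-2.04\,\varepsilon_u+\tfrac12\sum_v(Y_v^2-0.71Y_v)>0.$$

The last step holds because the final term is at least $-0.379$. Since $\dot g/g\le0.21/\bar s$, we obtain $\dot H\ge H(0.3/\bar s+\dot g/g)$. This is equivalent to $-\partial_s(gf/H)\ge gf$. Integrating gives $\int_s^4gf\le gf/H$, which is (8).

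For a walk $\omega$ ending at $u$, define weights recursively:

$$J_\omega=I_uD_\omega,\qquad D_{\omega v}=J_\omega\,\frac{b(s_u,s_v)}{g(s_v)}.$$

Here $\omega v$ is $\omega$ extended by one step, and $D=1/g(s_u)$ for the walk of length zero at $u$.

*All $J_\omega$ and $D_\omega$ are nonincreasing in every modulus. The weight $D_{\omega v}$ stays nonincreasing when multiplied by $\exp(10^{-4}\sum s_u)$, the sum being over the distinct sites of $\omega$.*

This follows by induction, for three reasons.

- For $z\ne u$, (5) gives $\partial_s\partial_{s'}\ln P\le0$. The ratio of the two values of $f$ in $I_u$ thus decreases with $s_z$, so $I_u$ preserves any rate of decrease in $s_z$.
- The function $I_uD$ equals $I_u1$ times an average of $D$ over $[s_u,4]$, and this average decreases with $s_u$. By (6) and (8), $b\,I_u1$ decreases with $s_u$ at a logarithmic rate of at least $0.001/4$.
- By (6), $b/g(s_v)$ decreases with $s_v$.

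Since $\partial_{X_u}(fI_uD)=-X_ugDf$, integration by parts gives

$$\langle X_ug(s_u)D_\omega A\rangle=\langle J_\omega\partial_{X_u}A\rangle+\sum_{v\sim u}\langle X_vg(s_v)D_{\omega v}A\rangle.$$

Iterate this, stopping each walk when it leaves a chosen set $\Lambda$ of free sites. For walks starting at $u\in\Lambda$,

$$\langle X_uA\rangle=\sum_{\omega\subset\Lambda}\langle J_\omega\,\partial_{\rm end}A\rangle+\sum_{\omega\subset\Lambda,\ v\notin\Lambda}\langle D_{\omega v}\,g(s_v)X_vA\rangle.\tag{9}$$

The derivative acts at the endpoint of $\omega$. The series converges, because $f$ decreases in each modulus and $k$ visits to a site therefore cost at most $C^k/k!$.

In particular, $G_\Lambda(u,z)=\sum_{\omega:u\to z}\langle J_\omega\rangle^0_\Lambda$. Equations (4) and (9) now have three consequences.

First, let $\bar b$ be the supremum of $b$ over all $q\le1/4$. For $0\in\Lambda$, and for $A=1$ or $A=X_z$ with $z\notin\Lambda$, we get the inequality of Simon and Lieb [13]:

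$$\langle X_0A\rangle\le\bar b\sum_{u\in\Lambda,\ v\notin\Lambda,\ u\sim v}G_\Lambda(0,u)\langle X_vA\rangle.\tag{10}$$

Define $\varphi(\Lambda)=\bar b\sum G_\Lambda(0,u)$, with the same sum. If $\varphi(\Lambda)<1$ for some finite $\Lambda\ni0$, iteration gives $\ell=0$ and exponential decay of $G$. Conversely, $\mathcal Z<\infty$ forces $\varphi<1$ for large boxes. Thus $\mathcal Z<\infty$ is an open condition on $q$, and it implies uniqueness and $\sigma(T)>0$.

Second, take $A=X_z$ in a plus box. The first sum in (9) is at most $G(z-u)$, and the second is at most $\langle X_u\rangle\langle X_z\rangle$. The functions $4X\pm s$ increase with $X$, so FKG gives

$$\operatorname{Cov}(s_u,s_z)\le16\operatorname{Cov}(X_u,X_z)\le16\,G(z-u).\tag{11}$$

This holds with the factors $e^{-\varepsilon_us_u}$ present, since by (4) they only lower $G$.

Third, put $A_e=C(s+s')+CXX'(1+s+s')$ on a link $e$. For large $C$, both $A_e\pm\partial_q\ln K$ are positive up to a constant. By (4),

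$$|\operatorname{Cov}(X_uX_z,\partial_q\ln K)|\le\operatorname{Cov}(X_uX_z,A_e).$$

Apply (9) in a zero box with $A=X_zA_e$. The terms where the derivative acts on $X_z$ sum to at most $G_\Lambda(u,z)\langle A_e\rangle$. Those where it acts on $A_e$ give

$$|\partial_qG_\Lambda(u,z)|\le C\sum_e\sum_{v,v_1\in e}G_\Lambda(u,v)\,G_\Lambda(v_1,z).\tag{12}$$

## 4. STATIC $Q\bar Q$-PAIR BELOW AND ABOVE $T_c$

### The infrared bound

We adapt the method of [14,5] to the kernel (1). Let $\mathsf K$ be the operator with kernel $K$. Define a real antisymmetric matrix $\mathsf A$ in the basis $\chi_n$ by $\mathsf K^{1/2}\mathsf A\mathsf K^{1/2}=[X,\mathsf K]$. The right side has kernel $(X-X')K$.

Truncate $\mathsf A$ at finite $n$. On each oriented link of an even torus, replace $\mathsf K$ by $\mathsf K^{1/2}e^{t_e\mathsf A}\mathsf K^{1/2}$, and call the partition function $Z(t)$. The matrices $e^{t_e\mathsf A}$ are orthogonal. The Schwarz inequality across a plane bisecting links therefore gives $|Z(t)|^2\le Z(t^L)Z(t^R)$, where $t^L,t^R$ are the reflected halves, set to zero on the bisected links.

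Among fields taking values in a fixed finite symmetric set containing zero, choose a maximizer of $|Z|$ with the most zeros. Reflection across a nonzero link would produce a maximizer with more zeros. Hence $|Z(t)|\le Z(0)$.

Expand to second order and remove the truncation. This bounds $\langle(\sum_et_e(X-X'))^2\rangle$ by $\Gamma\sum_et_e^2$, where

$$\Gamma=\langle\mathcal R/K\rangle,\qquad\mathcal R=\mathsf KX\mathsf K^{-1}X\mathsf K-X\mathsf KX.$$

Taking $t$ to be a gradient gives, for the torus correlator and $k\ne0$,

$$\hat G(k)\le\Gamma/\epsilon(k),\qquad\epsilon(k)=2\sum_j(1-\cos k_j).\tag{13}$$

Since $q_{n-1}q_{n+1}=rq_n^2$, the kernel of $\mathcal R$ is

$$\mathcal R=q^{-1}-q+\sum_{n\ge1}\left[(r^{-1}-1)(q_{n-1}+q_{n+1})\chi_n\chi_n'-(1-r)q_n(\chi_{n-1}\chi_{n+1}'+\chi_{n+1}\chi_{n-1}')\right].$$

In particular, $\Gamma$ is bounded for $1/6\le q\le1/4$.

### Deconfinement for $q\ge1/4$

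For neighboring sites, $\langle s\rangle+\frac13\langle XX'\rangle$ is the momentum average of $\hat G\,(4/3-\epsilon/18)$. Watson's integral is $\int d^3k/[(2\pi)^3\epsilon]=0.252731\ldots$ [15]. By (13), the nonzero modes contribute at most $0.2815\,\Gamma$ on large tori. It is therefore enough to bound $\langle\mathcal N/K\rangle$ away from zero, where

$$\mathcal N=\left[\tfrac12(s+s')+\tfrac13XX'\right]K-0.2815\,\mathcal R.$$

Let $\langle\cdot\rangle_*$ be the average with this link deleted, so that $\langle\mathcal N/K\rangle=\langle\mathcal N\rangle_*/\langle K\rangle_*$. The character expansion has nonnegative terms, so $0\le\langle\chi_n\chi_m'\rangle_*\le(n+1)(m+1)$.

The off-diagonal character coefficients of $\mathcal N$ are nonnegative. The constant term is $1+q/3-0.2815(q^{-1}-q)\ge0.027$. The other diagonal coefficients are

$$2q_n-\kappa(q_{n-1}+q_{n+1}),\qquad\kappa=0.2815(r^{-1}-1)-\tfrac13\le0.095.$$

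For $r\ge0.46$ they are all positive, since then $\kappa<0$. For $4^{-2/3}\le r\le0.46$ they are positive at $n=1,2$. The term $n=3$ contributes at least $-0.012$, and all $n\ge4$ together at least $-0.008$.

Thus $\langle\mathcal N\rangle_*\ge0.007$, and the zero mode has a weight that survives in infinite volume. A unique Gibbs state would be mixing and would exclude this. Hence $\ell>0$. By FKG, $\langle X_0X_z\rangle^+\ge\ell^2$, so $\sigma(T)=0$.

### Confinement for $q<1/5$

Expand (1) in characters on a finite graph without boundary spins, placing $n_e$ ordered strands on each link. The integral at a site counts the noncrossing pairings of the incident strands in which no two strands of the same link are paired. This is the usual valence-bond basis of SU(2) singlets. A source adds one strand.

With sources at $0$ and $z$, one line is open, and it follows a non-backtracking walk $\omega$. Erasing it leaves a configuration without sources. Its weight is larger by at least $q^{-|\omega|}$, because $q_{n+1}\le qq_n$.

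A noncrossing pairing is determined by the number of pairs joining each two links. The original configuration can therefore be recovered from $\omega$ and what remains. With (4), this gives $G(z)\le\sum_{\omega:0\to z}q^{|\omega|}$. There are $6\cdot5^{n-1}$ such walks of length $n$ from the origin, so $\mathcal Z<\infty$ for $q<1/5$.

### Monotonicity in temperature

Let $q\le1/4$ and put $Q_e=\mathcal L\ln K+h(s)+h(s')$. In a plus or zero box, integration by parts gives

$$r\partial_r\langle A\rangle=\sum_e\operatorname{Cov}(A,Q_e)-\sum_u\langle\nu(X_u)\partial_{X_u}A\rangle.\tag{14}$$

For $x,y\ge0$ put $t=K_o/E$. By (7), $\mathcal LB=t(1-t^2)^{-1}\mathcal L\ln t\ge c\,xy$, with $c$ locally uniform in $q$. Also

$$\partial_x\mathcal L\ln K=\frac{\partial_x\mathcal L\ln E+t\,\partial_x\mathcal L\ln K_o}{1+t}+\frac{\partial_xt}{(1+t)^2}\mathcal L\ln t\ge-\partial_xh.$$

By (3), $\langle Q_e\rangle_s$ is then nondecreasing in all moduli. For positive $A$, it follows that

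$$\operatorname{Cov}(A,Q_e)\ge\langle\operatorname{Cov}_s(A,Q_e)\rangle\ge0.$$

Since $0\le\nu/X\le2/3$, Eq. (14) shows that $r^2G_\Lambda$ is nondecreasing in $q$.

Consequently there is $q_c\in[1/5,1/4]$ such that $\mathcal Z<\infty$ for $q<q_c$ and $\mathcal Z=\infty$ for $q_c\le q\le1/4$. In the latter range, $\varphi(\Lambda)\ge1$ for every finite $\Lambda\ni0$. We define $T_c=\sigma a/\ln(1/q_c)$.

### The string tension

We follow the reasoning of [16]. By (12), $\mathcal Z_\Lambda=\max_u\sum_zG_\Lambda(u,z)$ satisfies $|\partial_q\mathcal Z_\Lambda|\le C\mathcal Z_\Lambda^2$. Integrating up to $q_c$ and letting $\Lambda$ grow gives

$$1/\mathcal Z\le C(q_c-q).\tag{15}$$

The zero state is reflection positive across planes through sites and through links. Hence $G$ has the standard spectral representation [14]

$$G(n,z_\perp)=\int\lambda^{|n|}e^{ik_\perp\cdot z_\perp}\,d\varrho(\lambda,k_\perp),\qquad\varrho\ge0,\quad0\le\lambda\le1.$$

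It implies that $G(ne_1)$ is nonincreasing and that

$$G(z)\le G(|z|_\infty e_1)\le4e^{-\mu|z|_\infty}.$$

For $q<q_c$ the rate is $\mu=a\sigma(T)/T$. The sums of $G$ over planes are then moments of a positive measure $\varrho_0$ on $[0,e^{-\mu}]$. By uniqueness, (13) holds for $G$ itself. Therefore

$$\mathcal Z=\int\frac{1+\lambda}{1-\lambda}\,d\varrho_0\le\coth^2\frac\mu2\int\frac{1-\lambda}{1+\lambda}\,d\varrho_0=\coth^2\frac\mu2\;\hat G(\pi,0,0)\le C\coth^2\frac\mu2.$$

Together with (15), this proves

$$\sigma(T)\le C\sqrt{T_c-T}.$$

For $1/6\le q<q_c$, monotonicity along the axis and (13) also give

$$G(ne_1)\le\frac1{n^2}\sum_{i,j=1}^nG((i-j)e_1)\le C\int_{[-\pi,\pi]^3}\frac{\min\{1,(nk_1)^{-2}\}}{k^2}\,d^3k\le C\frac{\ln n}n.\tag{16}$$

Since $G=\sup_\Lambda G_\Lambda$ and each $G_\Lambda$ is continuous in $q$, this persists at $q_c$. The lower bound in (d) follows from $\varphi([-n,n]^3)\ge1$.

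### The Polyakov loop above $T_c$

Let $q_c\le q\le1/4$. We adapt the argument of Duminil-Copin and Tassion [17]. In a plus box, open each link with equal signs with probability $p=1-e^{-2|B|}$. At fixed moduli this is the random-cluster representation [18], and $\langle\tau_0\rangle_s$ is the probability that $0$ is joined to the boundary. Differentiating in the coupling of $e=uv$,

$$\operatorname{Cov}_s(\tau_0,\tau_u\tau_v)\ge\mathbb P_s(e\text{ is closed and pivotal}).$$

Indeed, the derivative is $(2/p)\mathbb P_s(\text{open})\mathbb P_s(\text{closed})$ times the difference of the two conditional connection probabilities. Here $\mathbb P_s(\text{open})\ge p/2$, and by FKG the difference is at least the probability of being pivotal given that $e$ is closed.

Given the bonds and the other moduli, $x=|X_u|$ has a density comparable to $x^j\sqrt{4-x^2}$, with $j\le6$. Thus the conditional mean of $|X_0X_uX_v|$ is bounded below. Also each bond, given the others, is open with probability in $[c,1-c]$. Equation (14) now gives

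$$\partial_r\left(r\langle X_0\rangle^+_\Lambda\right)\ge c\sum_e\mathbb P(e\text{ is closed and pivotal}).\tag{17}$$

Condition on the cluster $\mathcal C$ of the boundary and on its moduli. With probability at least $c$, it does not contain $0$. The remaining sites follow the model (1), with extra one-site factors next to $\mathcal C$. Every link from $\mathcal C$ to the cluster of $0$ is closed and pivotal.

If $0$ is adjacent to $\mathcal C$, there is at least one such link. Otherwise $0$ belongs to the set $\Lambda_1$ of remaining sites not adjacent to $\mathcal C$. By (4), $0$ is joined to $u\in\Lambda_1$ with probability at least $G_{\Lambda_1}(0,u)/4$. Opening one more bond, out of $\Lambda_1$, reaches a neighbor of $\mathcal C$ at a bounded cost. The expected number of pivotal links is thus at least $c\,\varphi(\Lambda_1)\ge c$.

Integrating (17) yields $\ell\ge c(q-q_c)$. This completes (a) and (b).

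## 5. STATIC $Q\bar Q$-PAIR AT $T_c$

It remains to prove that $\ell=0$ at $q=q_c$. Put $\Delta=\langle s_0\rangle^+-\langle s_0\rangle^0\ge0$, and consider two cases.

*The case $\Delta>0$.* Take $\Lambda=[-L,L]^3$ inside a much larger plus box, whose average we denote by $\langle\cdot\rangle$. Equation (9) with $A=1$ gives

$$\langle X_0\rangle\le C\sum_{\omega\subset\Lambda,\ v\notin\Lambda}\langle D_{\omega v}\rangle.$$

Each walk in this sum contains $L$ sites lying in distinct parallel lattice planes. Let $\Sigma$ be the sum of their moduli, and put $\varepsilon=L^{-1/2}$, with $L$ so large that $\varepsilon\le10^{-4}$. By Section 3, $D_{\omega v}e^{\varepsilon\Sigma}$ is nonincreasing. Applying (4) with the one-site factors $e^{-\varepsilon\Sigma}$ gives

$$\langle D_{\omega v}\rangle\le\langle D_{\omega v}\rangle^0_\Lambda\,\frac{\langle e^{-\varepsilon\Sigma}\rangle}{\langle e^{-\varepsilon\Sigma}\rangle^0_\Lambda}.$$

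By Jensen's inequality and (4), the denominator is at least $\exp(-\varepsilon L\langle s_0\rangle^0)$.

For the numerator, (11) and (16) bound the variance of $\Sigma$ by $CL\ln^2L$, in every measure tilted by $e^{-\varepsilon_1\Sigma}$ with $0\le\varepsilon_1\le\varepsilon$. Taylor's formula then gives

$$\ln\langle e^{-\varepsilon\Sigma}\rangle\le-\varepsilon\langle\Sigma\rangle+C\ln^2L.$$

Finally, $\sum\langle D_{\omega v}\rangle^0_\Lambda\le\varphi(\Lambda)\le CL^2$. Letting the plus box grow, we find

$$\ell\le CL^2\exp\left(-\Delta\sqrt L+C\ln^2L\right).$$

The right side tends to zero as $L\to\infty$, so $\ell=0$.

*The case $\Delta=0$.* Here we argue in the spirit of Lebowitz [19]. In finite volume, couple the moduli so that those of the plus state dominate those of the zero state. Their difference at each site tends to zero in mean. The two infinite-volume states therefore have the same distribution of moduli. By Griffiths' inequality in this coupling,

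$$m_z(\psi)=\langle\psi X_0X_z\rangle^+-\langle\psi X_0X_z\rangle^0$$

is nonnegative for every continuous $\psi\ge0$ depending on the moduli. Thus $m_z$ is a positive measure, dominated by a multiple of the distribution of the moduli. Clearly $m_0=0$.

In any Gibbs state, integration by parts with the vector field $\bar s_z\partial_{X_z}$ gives

$$\Big\langle\bar s_z\delta_{0z}+X_0X_z\Big(\bar s_z\sum_{v\sim z}\frac{P_s}P-3\Big)+\bar s_z\sum_{v\sim z}b(s_z,s_v)X_0X_v\Big\rangle=0.$$

Subtract this identity for the two states. If $m_z=0$, then $\sum_{v\sim z}m_v(\bar s_zb)=0$. Since $\bar s_zb>0$ almost surely, $m_v=0$ for each neighbor $v$. By induction all $m_z$ vanish. Hence

$$\ell^2\le\langle X_0X_z\rangle^+=G(z),$$

and the right side tends to zero by (16).

In both cases $\ell=0$, so the Gibbs state at $T_c$ is unique. Every limit of Gibbs states as $T\to T_c$ is a Gibbs state at $T_c$. All continuous local observables are therefore continuous there, including $X_0$ and the energy density $3T^2\partial_T\ln K$. Since $\ell>0$ at $q=1/4$, we also get $q_c<1/4$. The theorem is proved.

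The theorem also controls the thermodynamics of the pair. By (12), its internal energy $U_{Q\bar Q}=T^2\partial_T\ln\mathcal Z$ exists at almost every $T<T_c$. It is bounded below, because $r^2\mathcal Z$ is nondecreasing. With $S_{Q\bar Q}=\ln\mathcal Z+U_{Q\bar Q}/T$, Eq. (15) gives

$$S_{Q\bar Q}\ge\ln\frac{T_c}{T_c-T}-C,\qquad\limsup_{T\uparrow T_c}\,(T_c-T)\,U_{Q\bar Q}\ge T_c^2.$$

## 6. SUMMARY

We have shown that the SU(2) Polyakov-Susskind theory in three space dimensions has one deconfinement transition and that it is continuous. All interactions between the electric strings were included. The square-root law of [1] becomes a proved upper bound on the tension. At $T_c$ the static free energy grows logarithmically with distance, and the entropy of the pair diverges as $T_c$ is approached.

The quantity $\sigma a/T_c$ lies between $\ln4$ and $\ln5$. The gluon-chain formula would give $\ln2$ if its bit length were identified with the lattice spacing. Our interval contains the simulated value $q_c=0.21423(70)$ for the model with $K$ truncated to $1+qXX'$ [3].

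The proof does not determine the exponent of the tension beyond showing that it is at least $1/2$; the expected Ising value is about $0.63$. The magnetic term, the continuum limit, dynamical quarks and SU(3) are not covered.
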